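# A short proof of large deviations for renormalized self-intersection local times of stable processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We reprove the theorem of Bass, Chen and Rosen on the upper tail of the renormalized self-intersection local time of a symmetric stable process. The proof covers the whole range 2d/3 < β ≤ d, does not assume isotropy, and gives the sharp constant. It uses no compactification, no large deviation principle for occupation measures, and no Orlicz-space inequalities. The main step bounds the L² norm of the smoothed occupation density, path by path, by a sum of linear functionals, each determined by the past. A final section gives a short proof of the lower-tail theorem as well.

## 1. Introduction

### The theorems

Let $X$ be a Lévy process in $\mathbb R^d$, started at $0$, with $Ee^{i\xi\cdot X_t}=e^{-t\psi(\xi)}$. The function $\psi$ is continuous, even, positive away from $0$, and homogeneous of degree $\beta$. We assume $2d/3<\beta\le d$, that is,
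$$\theta:=d/\beta\in[1,3/2).$$
The variable $X_t$ has a continuous density $p_t(x)=t^{-\theta}p_1(t^{-1/\beta}x)\le p_t(0)$.

For a real Schwartz function $K$, put
$$\Gamma_t(K)=\iint_{0<r<s<t}\big[K(X_s-X_r)-EK(X_s-X_r)\big]\,dr\,ds .$$
Let $f$ be a Schwartz probability density and $f_\varepsilon=\varepsilon^{-d}f(\cdot/\varepsilon)$. The renormalized self-intersection local time is $\gamma_t=\lim_{\varepsilon\to0}\Gamma_t(f_\varepsilon)$. We will see in Section 4 that the limit exists in every $L^m(P)$, $m<\infty$, and does not depend on $f$.

Write $\hat g(\xi)=\int e^{-i\xi\cdot x}g(x)\,dx$ and $\bar d\xi=(2\pi)^{-d}d\xi$. Let $\mathcal E(g)=\int\psi|\hat g|^2\,\bar d\xi$, with domain the real Sobolev space $H=H^{\beta/2}(\mathbb R^d)$. Let $\kappa$ be the best constant in the Gagliardo–Nirenberg inequality
$$\|g\|_4\le\kappa\,\|g\|_2^{1-\theta/2}\,\mathcal E(g)^{\theta/4},\qquad g\in H.\tag{1}$$

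The main theorem of [BCR] is the following.

**Theorem A** ([BCR, Theorem 1]). *We have $0<\kappa<\infty$, and for every $h>0$,*
$$\lim_{t\to\infty}\frac1t\log P(\gamma_t\ge ht^2)=-h^{\beta/d}a_\psi,\qquad a_\psi=(2/\kappa^4)^{\beta/d}.$$

Its companion concerns the lower tail.

**Theorem B** ([BCR, Theorem 2]). *There is $b_\psi\in(0,\infty)$ such that*
$$\lim_{t\to\infty}\frac1t\log P(-\gamma_t\ge t)=-b_\psi\quad\text{if }\beta<d,$$
$$\lim_{t\to\infty}\frac1t\log P\big(-\gamma_1\ge p_1(0)\log t\big)=-b_\psi\quad\text{if }\beta=d.$$

### Earlier proofs

For planar Brownian motion, the renormalization is due to Varadhan [V], exponential integrability to Le Gall [LG], and the sharp tails to Bass and Chen [BC]. As [BCR] explains, the upper-bound argument of [BC] breaks down when $\beta<d$.

The only proof of Theorem A in full generality that I know is that of [BCR]. It has three substantial parts:

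1. An all-order moment estimate for the intersections of two independent processes.
2. A transfer of that estimate to $\gamma_t$. This uses a dyadic decomposition, Talagrand's Orlicz-norm inequality for independent sums, an Orlicz maximal inequality, and an infinite iteration of Hölder's inequality.
3. Sharp exponential asymptotics for the $L^2$ norm of the smoothed occupation density, followed by a limit of variational problems. Both are imported from a separate paper of Chen and Rosen [CR1].

The difficulty in part 3 is that occupation measures on $\mathbb R^d$ are not exponentially tight. The usual remedy is to restore compactness, either by folding the path onto a large torus, as in the monograph [C], or by the Mukherjee–Varadhan compactification [MV]. Park [P] recently took the second route for Brownian intersections that need no renormalization. The machinery of part 2 is used again in [CR2] for Riesz potentials.

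### What is new

The statements are those of [BCR]. The contribution is a simpler proof, which uses no result from the papers just mentioned.

* **No compactness is needed.** The sharp upper bound in part 3 follows from one elementary Hilbert-space inequality, (7) below, and the Markov property. The argument takes place directly on $\mathbb R^d$.
* **There is only one variational problem.** Our upper bound is non-asymptotic, so the smoothing scale can tend to zero with $t$. No smoothed or periodic variational problem appears.
* **The Orlicz theory and the Hölder iteration disappear.** We estimate a single moment, of order $\lceil t\rceil$. A count of the terms in a multinomial expansion and the triangle inequality suffice.
* **The lower tail follows from one change of measure.** This replaces the path construction of [BCR, Theorem 8 and Lemmas 3–6], and it treats $\beta<d$ and $\beta=d$ together.

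Several ingredients are borrowed. Inequality (7) is a regret bound of a kind familiar in online learning; Rakhlin and Sridharan [RS] use such bounds to prove martingale tail inequalities. I have not seen it applied to occupation measures. The dyadic decomposition comes from [V, LG]. The Fourier moment formula and the spectral lower bound are standard in this subject [BCR, C, CR2], and the subadditivity in Section 6 comes from [BC, BCR].

Throughout, $\|\cdot\|_p$ and $\langle\cdot,\cdot\rangle$ refer to Lebesgue measure, and $\|\cdot\|_{L^m}$ refers to $P$. Constants $c,C\in(0,\infty)$ may change from line to line.

## 2. Three standard facts

**The variational constant.** The Hausdorff–Young and Hölder inequalities give
$$\|g\|_4\le C\|\hat g\|_{4/3}\le C\|(1+\psi)^{-1/2}\|_4\,\big(\|g\|_2^2+\mathcal E(g)\big)^{1/2},$$
and $\|(1+\psi)^{-1/2}\|_4<\infty$ because $2\beta>d$. Inequality (1) is invariant under dilations and scalar multiples, so in checking it we may assume $\|g\|_2=\mathcal E(g)=1$. Hence $0<\kappa<\infty$.

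By dilation again, the infimum of $\mathcal E(g)$ subject to $\|g\|_2=1$ and $\|g\|_4^2=x$ is
$$I(x)=(x/\kappa^2)^{2/\theta}.$$
Therefore, for $\lambda>0$,
$$M(\lambda):=\sup_{g\in H,\ \|g\|_2=1}\{\lambda\|g\|_4^2-\mathcal E(g)\}=\sup_{x>0}\{\lambda x-I(x)\}=M(1)\lambda^{2/(2-\theta)},\tag{2}$$
with $0<M(1)<\infty$. By density, the first supremum may be restricted to $g\in C_c^\infty$.

Since $I$ is a convex power, $\sup_{\lambda>0}\{\lambda x-M(\lambda)\}=I(x)$. In particular, $a_\psi=I(\sqrt2)=\sup_{\lambda>0}\{\lambda-M(\lambda/\sqrt2)\}$, which is the expression in [BCR, (4.14)].

**The Feynman–Kac formula.** For bounded continuous $V$, the operators
$$U_sg(x)=E_x\big[e^{\int_0^sV(X_r)dr}g(X_s)\big]$$
form a self-adjoint semigroup on $L^2$. Its generator has quadratic form $Q_V(g)=\int Vg^2-\mathcal E(g)$ on $H$; see, for example, [FOT, §6.1]. The spectral theorem, together with Jensen's inequality for the second bound, gives
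$$\|U_s\|_{2\to2}\le\exp\Big(s\sup_{\|g\|_2=1}Q_V(g)\Big),\qquad \langle g,U_sg\rangle\ge e^{sQ_V(g)}\quad(g\in H,\ \|g\|_2=1).\tag{3}$$

**Exponential tilting.** We use the following one-sided form of the Gärtner–Ellis theorem (cf. [PS]).

**Lemma 1.** *Let $Y_t$ be real random variables. Suppose that $\Lambda(\lambda)=\lim_{t\to\infty} t^{-1}\log Ee^{\lambda Y_t}$ exists and is finite for all $\lambda>0$, and that $\Lambda$ has a continuous, strictly increasing derivative. If $x=\Lambda'(\lambda_0)$ for some $\lambda_0>0$, then*
$$\lim_{t\to\infty}t^{-1}\log P(Y_t\ge xt)=\Lambda(\lambda_0)-\lambda_0x=-\sup_{\lambda>0}\{\lambda x-\Lambda(\lambda)\}.$$

*Proof.* The upper bound is Markov's inequality. For the lower bound, take $\lambda>\lambda_0$ and let $P_t^*$ have density proportional to $e^{\lambda Y_t}$. Then $t^{-1}\log E_t^*e^{uY_t}\to\Lambda(\lambda+u)-\Lambda(\lambda)$ for $|u|<\lambda$. Markov's inequality, with small $u$ of either sign, shows that $Y_t/t\to\Lambda'(\lambda)>x$ in $P_t^*$-probability. For $y>\Lambda'(\lambda)$,
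$$P(Y_t\ge xt)\ge e^{-\lambda yt}\,Ee^{\lambda Y_t}\,P_t^*(xt\le Y_t\le yt),$$
and the last factor tends to $1$. Let $t\to\infty$, then $y\downarrow\Lambda'(\lambda)$, then $\lambda\downarrow\lambda_0$. ∎

## 3. The smoothed occupation density

Let $\phi$ be the standard Gaussian density. Given a horizon $t\ge 3$, set
$$\varepsilon=\frac1{\log t},\qquad b=\|\phi_\varepsilon\|_2=C(\log t)^{d/2},$$
$$L_s(x)=\int_0^s\phi_\varepsilon(x-X_r)\,dr,\qquad N_t=\|L_t\|_2 .$$
For $r<s$ and $w\in L^2$,
$$\|L_s-L_r\|_2\le b(s-r),\qquad \langle w,L_s-L_r\rangle=\int_r^s(\phi_\varepsilon*w)(X_u)\,du.\tag{4}$$

**Proposition 2.** *For every $\lambda>0$, $\ t^{-1}\log Ee^{\lambda N_t}\to M(\lambda)$. Consequently, by (2) and Lemma 1,*
$$\lim_{t\to\infty}t^{-1}\log P(N_t\ge xt)=-I(x)\qquad\text{for all }x>0.\tag{5}$$

*Proof.* **Step 1: a fixed direction.** Let $w\ge0$ with $\|w\|_2\le1$, and put $V=\lambda\phi_\varepsilon*w$. Then $0\le V\le\lambda b$ and $\|V\|_2\le\lambda$. By Cauchy–Schwarz, $\int Vg^2\le\lambda\|g\|_4^2$, so (3) gives $\|U_s\|_{2\to2}\le e^{sM(\lambda)}$.

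The fundamental theorem of calculus gives $U_T1=1+\int_0^TU_sV\,ds$. Also,
$$\int_0^TV(X_s)\,ds\le\lambda b+\int_1^{T+1}V(X_s)\,ds.$$
By the Markov property at time $1$, for every $x$ and $T>0$,
$$\begin{aligned}E_xe^{\int_0^TV(X_s)ds}&\le e^{\lambda b}\Big(1+\int_0^T\langle p_1(\cdot-x),U_sV\rangle\,ds\Big)\\&\le e^{\lambda b}\,(1+\lambda\|p_1\|_2T)\,e^{TM(\lambda)}.\end{aligned}\tag{6}$$
This bound is uniform in both $x$ and $w$.

**Step 2: the past chooses the direction.** Cut $[0,t]$ into $n$ blocks of length $T=t/n$. Put
$$v_k=L_{kT}-L_{(k-1)T},\qquad r_k=\big(nb^2T^2+\|L_{kT}\|_2^2\big)^{1/2},\qquad w_k=L_{kT}/r_k .$$
Since $\|v_k\|_2\le bT$ and $r_{k-1}\ge r_0=bT\sqrt n$,
$$r_k-r_{k-1}\le\frac{r_k^2-r_{k-1}^2}{2r_{k-1}}=\langle w_{k-1},v_k\rangle+\frac{\|v_k\|_2^2}{2r_{k-1}}\le\langle w_{k-1},v_k\rangle+\frac{bT}{2\sqrt n}.$$
Summing over $k$ gives, for every path,
$$N_t\le r_n\le\tfrac32\,bT\sqrt n+\sum_{k=1}^n\langle w_{k-1},v_k\rangle.\tag{7}$$

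The function $w_{k-1}$ is nonnegative, has norm at most $1$, and is determined by the path up to time $(k-1)T$. By (4) and the Markov property, the conditional expectation of $e^{\lambda\langle w_{k-1},v_k\rangle}$ given that path is at most the right side of (6). Conditioning successively for $k=n,\dots,1$, we obtain
$$\log Ee^{\lambda N_t}\le tM(\lambda)+\tfrac32\lambda bT\sqrt n+n\lambda b+n\log(1+\lambda\|p_1\|_2T).$$
With $n=\lceil\sqrt t\,\rceil$, the last three terms are $O(bt^{3/4})=o(t)$. This proves the upper bound.

**Step 3: the lower bound.** Fix $g\in C_c^\infty$ with $\|g\|_2=1$. Take $w=g^2/\|g^2\|_2$ and $V=\lambda\phi_\varepsilon*w\ge0$. By (4), $\lambda N_t\ge\int_0^tV(X_s)\,ds$.

Since $p_1$ is continuous and $p_1(0)>0$, scaling shows that $p_{s_0}>0$ on the support of $g$ for some large $s_0$. Choose $c>0$ with $c|g|\le\min(p_{s_0},1)$. The operators $U_s$ preserve positivity, so for $t>s_0$, (3) gives
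$$Ee^{\lambda N_t}\ge\langle p_{s_0},U_{t-s_0}1\rangle\ge c^2\langle g,U_{t-s_0}g\rangle\ge c^2e^{(t-s_0)Q_V(g)}.$$
Neither $c$ nor $s_0$ depends on $t$. As $t\to\infty$ we have $\phi_\varepsilon*w\to w$ in $L^2$, and so $Q_V(g)\to\lambda\|g\|_4^2-\mathcal E(g)$. Taking the supremum over $g$ gives $\liminf t^{-1}\log Ee^{\lambda N_t}\ge M(\lambda)$. ∎

## 4. Removing the smoothing

Fix $\rho\in(0,1/2]$ so small that $\sigma:=(d+\rho)/\beta<3/2$. Then $\sigma>1$ and $d+2\rho<3\beta-d\le2\beta$.

**Lemma 3.** *Let $K$ be a real Schwartz function and $\eta>0$. Suppose that $|\hat K(\xi)|\le\min(2,\eta^2|\xi|^{2\rho})$ for all $\xi$. Then for all $t>0$ and all integers $m\ge1$,*
$$\|\Gamma_t(K)\|_{L^m}\le C\eta\,m^\sigma t^{2-\sigma},$$
*where $C$ depends only on $\psi$ and $\rho$.*

*Proof.* Since $L^m$ norms increase with $m$, it suffices to treat even $m$.

**Step 1: one square.** Let $X'$ be an independent copy of $X$, and let
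$$A_\tau=\int_0^\tau\!\!\int_0^\tau K(X_s-X'_r)\,dr\,ds.$$
By Fourier inversion and independence,
$$EA_\tau^m=\int\Big|\int_{[0,\tau]^m}Ee^{i\sum_j\xi_j\cdot X_{s_j}}\,ds\Big|^2\prod_{j=1}^m\hat K(\xi_j)\,\bar d\xi_j .$$
Fix $z>0$, and put $R=1/(z+\psi)$, $u_j=\xi_j+\dots+\xi_m$, $u_{m+1}=0$ and $s_0=0$. The ordering $s_1<\dots<s_m$ contributes to the inner integral the amount
$$\int_{0<s_1<\dots<s_m<\tau}\prod_je^{-(s_j-s_{j-1})\psi(u_j)}\,ds\le e^{z\tau}\prod_jR(u_j).$$
To see this inequality, insert the factor $e^{z(\tau-s_m)}\ge1$ and integrate each time gap over $(0,\infty)$. Cauchy–Schwarz over the $m!$ orderings, followed by the unimodular substitution $\xi\mapsto u$, gives
$$EA_\tau^m\le(m!)^2e^{2z\tau}\int\prod_{j=1}^m|\hat K(u_j-u_{j+1})|\,R(u_j)^2\,\bar du_j .$$
For even $j$, use the bound $|\hat K|\le2$. The integral then factors into pairs:
$$EA_\tau^m\le(m!)^2e^{2z\tau}\Big(2\iint|\hat K(u-v)|R(u)^2R(v)^2\,\bar du\,\bar dv\Big)^{m/2}.\tag{8}$$
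By the other bound on $\hat K$ and scaling, the double integral is at most $C\eta^2z^{2\sigma-4}$. The constant is finite because $d+2\rho<2\beta$.

Taking $z=m/\tau$ gives $\|A_\tau\|_{L^m}\le C\eta m^\sigma\tau^{2-\sigma}$ for even $m$, and hence for all $m$. Since $k^k\le e^kk!$, it follows that
$$E|A_\tau-EA_\tau|^k\le B^k(k!)^\sigma\quad(k\ge1),\qquad\text{where }B=C\eta\tau^{2-\sigma}.\tag{9}$$

**Step 2: independent squares.** Let $Y_1,\dots,Y_N$ be independent copies of $A_\tau-EA_\tau$. Then
$$E\Big(\sum_iY_i\Big)^m=\sum_{k_1+\dots+k_N=m}m!\prod_i\frac{EY_i^{k_i}}{k_i!}.$$
By (9), each term has absolute value at most $B^mm!\prod_i(k_i!)^{\sigma-1}\le B^m(m!)^\sigma$.

A term vanishes if some $k_i=1$. In every other term, the nonzero $k_i$ form a composition of $m$ with at most $m/2$ parts. There are at most $2^m$ compositions, and at most $N^{m/2}$ ways to position the parts. Hence
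$$\Big\|\sum_iY_i\Big\|_{L^m}\le2B\sqrt N\,m^\sigma.\tag{10}$$

**Step 3: the triangle.** Up to a null set, $\{0<r<s<t\}$ is the disjoint union of the squares
$$[(2k-2)\tau_n,(2k-1)\tau_n]\times[(2k-1)\tau_n,2k\tau_n],$$
where $\tau_n=2^{-n}t$, $n\ge1$ and $1\le k\le2^{n-1}$.

For fixed $n$, the integrals of $K(X_s-X_r)$ over these squares depend on increments over disjoint time intervals, so they are independent. Each has the law of $A_{\tau_n}$. Indeed, seen from time $(2k-1)\tau_n$, the forward and backward increments are independent, and by symmetry both are distributed as $X$.

Since $K$ is bounded, we may therefore write
$$\Gamma_t(K)=\sum_{n\ge1}Z_n,\tag{11}$$
where $Z_n$ is a sum of $2^{n-1}$ independent copies of $A_{\tau_n}-EA_{\tau_n}$. By (10),
$$\|\Gamma_t(K)\|_{L^m}\le C\eta\,m^\sigma t^{2-\sigma}\sum_{n\ge1}2^{-n(3/2-\sigma)}.$$
The series converges because $\sigma<3/2$. ∎

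Now let $f,\tilde f$ be Schwartz probability densities, let $\varepsilon,\varepsilon'>0$ be arbitrary, and take $K=f_\varepsilon-\tilde f_{\varepsilon'}$. Then $|\hat K(\xi)|\le\min(2,C(\varepsilon+\varepsilon')|\xi|)$. Since $2\rho\le1$, Lemma 3 applies with $\eta=C(\varepsilon+\varepsilon')^\rho$. Thus $\Gamma_t(f_\varepsilon)$ converges in every $L^m$, its limit $\gamma_t$ does not depend on $f$, and
$$\|\gamma_t-\Gamma_t(f_\varepsilon)\|_{L^m}\le C\varepsilon^\rho m^\sigma t^{2-\sigma},\tag{12}$$
with $C$ independent of $\varepsilon$, $m$ and $t$.

## 5. Proof of Theorem A

From now on take $f=\phi*\phi$. Let $\varepsilon=1/\log t$, as in Section 3. Expanding the square in $N_t^2$ gives
$$\tfrac12N_t^2=\iint_{0<r<s<t}f_\varepsilon(X_s-X_r)\,dr\,ds=\Gamma_t(f_\varepsilon)+\tfrac12EN_t^2 .$$
Since $Ef_\varepsilon(X_s)\le\min(b^2,p_1(0)s^{-\theta})$ and $\theta\ge1$,
$$\tfrac12EN_t^2\le t\,(b^2+p_1(0)\log t)=o(t^2).$$
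Taking $m=\lceil t\rceil$ in (12), we get $\|\gamma_t-\frac12N_t^2\|_{L^m}=o(t^2)$. By Markov's inequality, for each $\delta\in(0,h)$,
$$e_t:=P\big(|\gamma_t-\tfrac12N_t^2|\ge\delta t^2\big)\le\big(o(1)/\delta\big)^{\lceil t\rceil}.$$
So $e_t$ decays faster than any exponential. Finally,
$$P\big(N_t\ge t\sqrt{2(h+\delta)}\big)-e_t\le P(\gamma_t\ge ht^2)\le P\big(N_t\ge t\sqrt{2(h-\delta)}\big)+e_t .$$
Apply (5) and let $\delta\downarrow0$. The limit in Theorem A exists and equals $-I(\sqrt{2h})=-(2h/\kappa^4)^{\beta/d}$. ∎

## 6. The lower tail: proof of Theorem B

Put $c_0=p_1(0)$ and $F(t)=\log Ee^{-\gamma_t/c_0}$. The scaling of $X$ gives $\gamma_t\overset d=t^{2-\theta}\gamma_1$, and therefore
$$\log Ee^{-\lambda\gamma_t/c_0}=F(\lambda^{1/(2-\theta)}t),\qquad\lambda>0.\tag{13}$$

**Step 1: $F$ is locally bounded.** Use (11) with $t=1$ and $K=f_\varepsilon$, for any $\varepsilon>0$. Then $A_\tau\ge0$. Inequality (8) required only $|\hat K|\le2$; with $m=2$ and $z=1/\tau$ it gives $EA_\tau^2\le C\tau^{4-2\theta}$, uniformly in $\varepsilon$.

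Since $e^{-x}\le1-x+x^2/2$ for $x\ge0$,
$$Ee^{-\lambda(A_\tau-EA_\tau)}\le e^{\lambda^2EA_\tau^2/2}\qquad(\lambda>0).$$
Hence $Ee^{-\lambda Z_n}\le e^{\lambda^2a_n^2}$, where $a_n=C2^{-n(3/2-\theta)}$. With $a=\sum_n a_n<\infty$, convexity gives
$$Ee^{-\lambda\Gamma_1(f_\varepsilon)}\le\sum_n\frac{a_n}{a}Ee^{-\lambda aZ_n/a_n}\le e^{\lambda^2a^2}.$$
By Fatou's lemma the same bound holds for $\gamma_1$. Since $E\gamma_t=0$, we conclude that $0\le F(t)\le Ct^{4-2\theta}$.

**Step 2: subadditivity.** Define
$$G(t)=t\log t\quad\text{if }\theta=1,\qquad G(t)=-\frac{t^{2-\theta}}{(\theta-1)(2-\theta)}\quad\text{if }\theta>1.$$
Split the triangle for time $s+t$ into two triangles and the rectangle $[0,s]\times[s,s+t]$. Before centering, the rectangle's contribution to $\Gamma_{s+t}(f_\varepsilon)$ is nonnegative, and its mean is at most
$$c_0\int_0^s\!\!\int_0^t(u+v)^{-\theta}\,du\,dv=c_0\,[G(s+t)-G(s)-G(t)].$$
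Letting $\varepsilon\to0$ gives
$$\gamma_{s+t}\ge\gamma_s+\gamma_t'-c_0\,[G(s+t)-G(s)-G(t)],$$
where $\gamma'_t$ is a copy of $\gamma_t$ independent of $\gamma_s$. Thus $F-G$ is subadditive and locally bounded. By Fekete's lemma, the limit
$$\omega:=\lim_{t\to\infty}\frac{F(t)-G(t)}t\in[-\infty,\infty)$$
exists. We must show that $\omega>0$ if $\theta>1$, and that $\omega>-\infty$ if $\theta=1$.

**Step 3: a process that spreads out faster.** We construct a law $\tilde P$ with the following properties.

* (i) On paths up to time $t$, it has a density $D_t>0$ with respect to $P$, and $ED_t^2\le e^{Ct}$.
* (ii) $|\tilde Ee^{i\xi\cdot X_s}|\le e^{-s\psi(\xi)}$, and the continuous density $q_s$ of $X_s$ under $\tilde P$ satisfies $q_s(0)\le Cs^{-3\theta/2}$.

If $\beta=2$, then $X$ is a nondegenerate Brownian motion, and we add a nonzero constant drift. The Cameron–Martin formula gives (i). The modulus of the characteristic function is unchanged and $q_s(0)=p_s(0)e^{-cs}$, which gives (ii).

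If $\beta<2$, then $\psi(\xi)=\int(1-\cos\xi\cdot y)\,\nu(dy)$, where the Lévy measure $\nu$ is symmetric and satisfies $\nu(r\,\cdot)=r^{-\beta}\nu$. Put
$$W(y)=\max(1,|y|^{\beta/3}),\qquad D_t=e^{-t\int(W-1)d\nu}\prod_{s\le t}W(X_s-X_{s-}).$$
Only the finitely many jumps larger than $1$ contribute to the product. The exponential formula for Poisson processes gives $ED_t=1$ and $ED_t^2=\exp\big(t\int(W-1)^2d\nu\big)$. This integral is finite because $2\beta/3<\beta$, so (i) holds.

The same formula shows that under $\tilde P$, $X$ is the symmetric Lévy process with Lévy measure $W\nu$. Its exponent is at least $\psi(\xi)$, and it is also at least
$$\int(1-\cos\xi\cdot y)\,|y|^{\beta/3}\,\nu(dy)\ge c|\xi|^{2\beta/3}.$$
The last inequality holds because the integral is continuous, positive away from $0$, and homogeneous of degree $2\beta/3$. Fourier inversion now gives (ii).

**Step 4: a lower bound on $F$.** We have
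$$-\tilde E\,\Gamma_t(f_\varepsilon)=\int_0^t(t-s)\big[Ef_\varepsilon(X_s)-\tilde Ef_\varepsilon(X_s)\big]ds .$$
The bracket is nonnegative, by (ii) and $\hat f\ge0$, and it tends to $p_s(0)-q_s(0)$ as $\varepsilon\to0$. The left side tends to $-\tilde E\gamma_t$, by (i) and (12). Fatou's lemma gives
$$-\frac{\tilde E\gamma_t}{c_0}\ge J(t):=\frac1{c_0}\int_0^t(t-s)\,[p_s(0)-q_s(0)]\,ds,$$
with a nonnegative integrand. Apply Jensen's inequality to $Ee^{-\lambda\gamma_t/c_0}=\tilde E[e^{-\lambda\gamma_t/c_0}/D_t]$. Since $\tilde E\log D_t\le\log ED_t^2\le Ct$, we obtain
$$F(\lambda^{1/(2-\theta)}t)\ge\lambda J(t)-Ct,\tag{14}$$
with $C$ independent of $\lambda$ and $t$.

**Conclusion for $\theta>1$.** Here $G(t)=o(t)$, so $F(t)/t\to\omega$. By (ii), $q_s(0)<p_s(0)$ for large $s$, and hence $J(t)\ge ct$ for large $t$. Taking $\lambda$ large in (14) shows that $\omega>0$.

By (13), Lemma 1 applies to $Y_t=-\gamma_t/c_0$ with $\Lambda(\lambda)=\omega\lambda^{1/(2-\theta)}$, whose exponent exceeds $1$. Taking $x=1/c_0$ gives the first assertion of Theorem B, with
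$$b_\psi=\sup_{\lambda>0}\{\lambda/c_0-\omega\lambda^{1/(2-\theta)}\}\in(0,\infty).$$

**Conclusion for $\theta=1$.** By (ii), for $t\ge1$,
$$J(t)\ge\int_1^t(t-s)(s^{-1}-Cs^{-3/2})\,ds\ge t\log t-Ct.$$
So (14) with $\lambda=1$ gives $\omega>-\infty$.

By (13), Lemma 1 applies to $Y_t=-\gamma_t/c_0-t\log t$ with $\Lambda(\lambda)=\lambda\log\lambda+\omega\lambda$. Take $x=0$, so that $\lambda_0=e^{-\omega-1}$ and $\Lambda(\lambda_0)=-e^{-\omega-1}$. By scaling, $P(Y_t\ge0)=P(-\gamma_1\ge c_0\log t)$. This gives the second assertion, with $b_\psi=e^{-\omega-1}\in(0,\infty)$. ∎

## References

[BC] R. Bass and X. Chen, Self-intersection local time: critical exponent, large deviations, and laws of the iterated logarithm, *Ann. Probab.* 32 (2004), 3221–3247.

[BCR] R. Bass, X. Chen and J. Rosen, Large deviations for renormalized self-intersection local times of stable processes, *Ann. Probab.* 33 (2005), 984–1013.

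[C] X. Chen, *Random Walk Intersections: Large Deviations and Related Topics*, American Mathematical Society, 2010.

[CR1] X. Chen and J. Rosen, Exponential asymptotics for intersection local times of stable processes and random walks, *Ann. Inst. H. Poincaré Probab. Statist.* 41 (2005), 901–928.

[CR2] X. Chen and J. Rosen, Large deviations and renormalization for Riesz potentials of stable intersection measures, arXiv:0910.3371.

[FOT] M. Fukushima, Y. Oshima and M. Takeda, *Dirichlet Forms and Symmetric Markov Processes*, 2nd ed., de Gruyter, 2011.

[LG] J.-F. Le Gall, Exponential moments for the renormalized self-intersection local time of planar Brownian motion, *Séminaire de Probabilités XXVIII*, Lecture Notes in Math. 1583 (1994), 172–180.

[MV] C. Mukherjee and S. R. S. Varadhan, Brownian occupation measures, compactness and large deviations, arXiv:1404.5259.

[P] J. Park, Asymptotics of Brownian occupation measures with unusually large intersections, arXiv:2604.08127 (2026).

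[PS] D. Plachky and J. Steinebach, A theorem about probabilities of large deviations with an application to queuing theory, *Period. Math. Hungar.* 6 (1975), 343–345.

[RS] A. Rakhlin and K. Sridharan, On equivalence of martingale tail bounds and deterministic regret inequalities, *Proc. 30th Conference on Learning Theory*, PMLR 65 (2017); arXiv:1510.03925.

[V] S. R. S. Varadhan, Appendix to K. Symanzik, Euclidean quantum field theory, in *Local Quantum Theory* (R. Jost, ed.), Academic Press, 1969.
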